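\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\CLE}{\mathrm{CLE}}
\newcommand{\SLE}{\mathrm{SLE}}

\begin{document}
\title{On bounded-type thin local sets and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Aru, Sep\'ulveda and Werner, of the
bounded-type thin local sets of the planar Gaussian free field: they are the local subsets of the
nested CLE$_4$ carpets, they are connected to the boundary, and the two-valued ones are unique and
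determined by the field. The proof rests on a maximum principle for the union of two local sets,
obtained by averaging the field along an independent Brownian path. SLE is needed only to construct
the two-valued sets. The argument also gives the optimal nesting level, and it requires no
hypothesis on the connected components of the local set.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}

Let $\Gamma$ be a zero-boundary Gaussian free field (GFF) in a simply connected domain
$D\ne\mathbb C$. Local sets, in the sense of Schramm and Sheffield \cite{SchSh}, play for $\Gamma$
the role that stopping times play for Brownian motion: given a local set $A$ and the field on it,
what remains in $D\setminus A$ is a GFF plus a harmonic function $h_A$. Aru, Sep\'ulveda and Werner
\cite{ASW} singled out the \emph{bounded-type thin local sets} (BTLS), for which $h_A$ is bounded by
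a constant and the field does not charge $A$. They showed that this class contains analogues
$A_{-a,b}$ of the exit times of intervals, and that every BTLS lies in one of them.

There is an obvious way to try to compare two such sets. Suppose that $h_B\le b$, and that $h_A=b$
in a component $O$ of $D\setminus A$. One expects that $h_{A\cup B}\le b$ in $O$. Since the
conditional mean of $h_{A\cup B}$ is $b$, equality should hold, so that $B$ reveals nothing in $O$.
The difficulty is in the first inequality. The boundary values of $h_{A\cup B}$ are understood away
from the places where $A$ and $B$ meet \cite[Lemma 3.11]{SchSh}, but these places could contribute a
singular term. For flow lines, this is excluded in \cite[Section 6]{MS1}.

The proof in \cite{ASW} goes around the problem by drawing one of the sets curve by curve in the
complement of the other. It uses level lines in multiply connected domains, their measurability and
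their boundary hitting behaviour, the radial $\SLE_4(-2)$ tree, and a thick point estimate that
removes finitely many exceptional prime ends. The later treatment through first passage sets in
\cite{ALS} also builds on the boundary hitting behaviour of level lines. Here we prove the
inequality directly, from two Gaussian estimates and the optional stopping theorem, and none of these
tools is then needed.

\subsection{An overview of results}

We normalize the Green's function to behave like $(2\pi)^{-1}\log(1/|x-y|)$ near the diagonal, and we
put $\lambda=\sqrt{\pi/8}$. In the Miller--Sheffield coupling, the $\CLE_4$ carpet is a BTLS with
values $\pm2\lambda$. Iterating it in each hole until the harmonic function reaches $\pm 2M\lambda$
produces the set $\CLE_4^M$. The next four statements contain Propositions 1--4 of \cite{ASW}.

\begin{prop}\label{pcle}
A BTLS of $\Gamma$ whose harmonic function takes its values in $\{-2M\lambda,2M\lambda\}$ coincides
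almost surely with the $\CLE_4^M$ of $\Gamma$.
\end{prop}

\begin{prop}\label{ptvs}
Let $a,b>0$. A BTLS with harmonic function in $\{-a,b\}$ exists if and only if $a+b\ge2\lambda$. In
that case, any two such sets coupled with the same field are almost surely equal. This set
$A_{-a,b}$ and its harmonic function are measurable functions of $\Gamma$, and
$A_{-a,b}\subset A_{-a',b'}$ almost surely when $a\le a'$ and $b\le b'$.
\end{prop}

\begin{prop}\label{pmax}
Let $a,b>0$ with $a+b\ge 2\lambda$. Every BTLS $B$ with $-a\le h_B\le b$ is almost surely contained
in $A_{-a,b}$. Conversely, every local set $B$ contained in $A_{-a,b}$ is thin and satisfies
$-a\le h_B\le b$. In particular, every BTLS with $|h_B|\le 2M\lambda$ is contained in $\CLE_4^M$.
\end{prop}

\begin{prop}\label{pconn}
For every BTLS $B$, the set $B\cup\partial D$ is almost surely connected.
\end{prop}

These statements go beyond the original ones in two respects. In \cite{ASW}, the inclusion is proved
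with $\CLE_4^{M+1}$ in place of $\CLE_4^M$; the sharp form is conjectured there and in \cite{AS}.
Also, the definition of a BTLS in \cite{ASW} asks that the components which do not reach $\partial D$
be isolated. Its authors expected this to be unnecessary, and we do not assume it.

Our main tool is the following maximum principle, in which thinness plays no part.

\begin{prop}\label{pmp}
Let $A$ and $B$ be conditionally independent local sets of $\Gamma$, with $A\cup\partial D$
connected. Almost surely, for every component $O$ of $D\setminus A$,
\[
h_{A\cup B}\le\max\Big(\sup_O h_A,\ \sup_{D\setminus B}h_B\Big)\quad\text{in } O\setminus B.
\]
\end{prop}

The idea is as follows. Run an independent Brownian motion in $O$, and look at the GFF in $O$ at the
point where the path first reaches hyperbolic distance $r$ from its start. The correlations are
integrable in $r$, so the integrals over $[0,t]$ are of order $\sqrt n$, uniformly in $t\le n$.
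However complicated $B$ may be, killing the path on $B$ only selects the value of $t$. After
averaging over $r\in[0,n]$, the error coming from $\partial O$ is thus of order $n^{-1/2}$.

Section \ref{Sloc} collects general facts on local sets. Section \ref{Sunion} proves Proposition
\ref{pmp} and deduces a comparison result. Section \ref{Scons} constructs the two-valued sets, along
the lines of \cite[Section 6]{ASW}. Propositions \ref{pcle}--\ref{pconn} are derived in Sections
\ref{Scomp} and \ref{Stwo}.

\section{Local sets and BTLS}\label{Sloc}

By conformal invariance, we take $D$ to be the unit disc. We add $\partial D$ to all our closed sets,
so that ``$A$ is connected'' means that $A\cup\partial D$ is; the components of $D\setminus A$ are
then simply connected. We write $G$ for the Green's function of $D$, $G_A$ for that of $D\setminus A$
(extended by zero), and $G_A(f,f)=\iint f(x)G_A(x,y)f(y)\,dx\,dy$. Test functions are elements of
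$C_c^\infty(D)$, and $\|\cdot\|_\nabla$ is the Dirichlet norm. We fix a smooth radial probability
density supported in the unit disc, and call $\rho^z_\eps$ its rescaled version on the disc of radius
$\eps$ around $z$. The letter $X$ denotes a planar Brownian motion, independent of everything else,
and $\tau_A$ is its hitting time of $A$. The symbols $P_z$ and $E_z$ refer to averages over $X$
alone, started from $z$.

\begin{defn}
Let $A$ be a random closed set and $\Gamma_A$ a random distribution that agrees with a harmonic
function $h_A$ in $D\setminus A$. Put $\F_A=\sigma(A,\Gamma_A)$. The set $A$ is \emph{local} if,
given $\F_A$, the field $\Gamma^A:=\Gamma-\Gamma_A$ is centered Gaussian with covariance $G_A$. It is
a \emph{$K$-BTLS} if in addition, almost surely:
\begin{enumerate}
\item $|h_A|\le K$;
\item $A$ is thin: $(\Gamma_A,f)=\int_{D\setminus A}h_Af$ for all test functions $f$;
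\item for every open $U\subset D$, the set $U\cap A$ is empty or non-polar.
\end{enumerate}
A \emph{BTLS} is a $K$-BTLS for some deterministic $K$.
\end{defn}

Condition (3) is only a normalization: it can always be achieved by deleting a polar set, which
changes neither $G_A$ nor $\Gamma_A$. It holds for the BTLS of \cite{ASW}, in which every point
belongs to a non-trivial continuum (isolated points are discarded there as well).

Two local sets $A$ and $B$ are \emph{conditionally independent} if $\F_A$ and $\F_B$ are independent
given $\Gamma$. We use one result from the general theory \cite[Lemma 3.10]{SchSh}: \emph{in this
case $C=A\cup B$ is local, and $\Gamma^C$ is still a GFF in $D\setminus C$ given
$\GG:=\sigma(A,B,\Gamma_C)$.}

Note that $\GG$ contains $\F_A$, and likewise $\F_B$. Indeed, given a test function $f$, choose
$\phi_n\in C_c^\infty(D\setminus A)$, depending only on $A$, with $\|G_Af-\phi_n\|_\nabla\to0$, and
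put $f_n=f+\Delta\phi_n$. Then $(\Gamma_A,f_n)=(\Gamma_A,f)$ and
$G_C(f_n,f_n)\le G_A(f_n,f_n)\to0$, so that $(\Gamma_C,f_n)\to(\Gamma_A,f)$ in probability.

Now let $f$ be an $\F_A$-measurable test function, $V=(\Gamma_C-\Gamma_A,f)$ and
$Q=(G_A-G_C)(f,f)$. Writing $(\Gamma^A,f)=V+(\Gamma^C,f)$ and conditioning first on $\GG$, we get
the usual identities
\begin{equation}\label{mom}
\E[V\mid\F_A]=0,\qquad \E[V^2\mid\F_A]=\E[Q\mid\F_A],\qquad \E[e^{V-Q/2}\mid\F_A]=1 .
\end{equation}
The same holds with $B$ in place of $A$. The second identity shows that $\Gamma_C=\Gamma_A$ if
$B\subset A$ almost surely.

\begin{lemma}\label{area}
A BTLS has almost surely zero area.
\end{lemma}

\begin{proof}
Let $B$ be a $K$-BTLS, $z\in D$ and $\rho=\rho^z_\eps$. Then
$\E[(G-G_B)(\rho,\rho)]=\E[(\Gamma_B,\rho)^2]\le K^2$, and $G(\rho,\rho)\sim(2\pi)^{-1}\log(1/\eps)$.
If $z$ is a density point of $B$, then
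$G_B(\rho,\rho)\le\|G\rho\|_\infty\int_{D\setminus B}\rho=o(\log(1/\eps))$. By Fatou's lemma, this
has probability zero. We conclude by Fubini's theorem and Lebesgue's density theorem.
\end{proof}

\section{Boundary values for the union of two local sets}\label{Sunion}

In this section, $A$ and $B$ are conditionally independent local sets, $A$ is connected and
$C=A\cup B$. In $D\setminus C$, we set
\[
u=h_C-h_A,\qquad v=h_C-h_B .
\]
We fix $z\in D$ and start $X$ from $z$. When $z\notin A$, we let $O$ be the component of
$D\setminus A$ that contains $z$. We show that, as seen by $X$, the function $u$ vanishes on $A$ and
the function $v$ vanishes on $B\setminus A$.

\subsection{Boundary values on $A$}

Let $d_O$ be the hyperbolic distance in $O$, normalized so that $\tanh d_D(0,w)=|w|$. By conformal
invariance,
\begin{equation}\label{hyp}
G_A(x,y)=\frac1{2\pi}\log\coth d_O(x,y),\qquad x,y\in O .
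\end{equation}
For $r\ge0$, let $\sigma_r<\tau_A$ be the first time at which $d_O(z,X)=r$, and let
$x_r=X_{\sigma_r}$. Define
\[
Z_n=\sup\Big\{\Big|\int_0^tu(x_r)\,dr\Big|\ :\ t\le n,\ \sigma_t<\tau_C\Big\}
\]
if $z\notin C$, and $Z_n=0$ otherwise.

\begin{lemma}\label{onA}
For all $n$, one has $\E[Z_n]\le\sqrt n$.
\end{lemma}

\begin{proof}
We freeze the path $X$ and work on the event $\{z\notin A\}$. The measures
$\mu_t=\int_0^t\delta_{x_r}\,dr$ are then $\F_A$-measurable, with compact support in $O$. The
triangle inequality gives $d_O(x_r,x_{r'})\ge|r-r'|$. Hence, by \eqref{hyp}, for $s\le t$,
\[
G_A(\mu_t-\mu_s,\mu_t-\mu_s)\le\frac{t-s}{2\pi}\int_\R\log\coth|r|\,dr=\frac\pi8\,(t-s).
\]
In particular $\mu_t$ has finite energy, so that $Y_t=(\Gamma^A,\mu_t)$ is well defined by
mollification. Given $\F_A$, the process $Y$ is centered Gaussian, $Y_0=0$, and its increments have
variance at most that of the increments of $\sqrt{\pi/8}\,W$, where $W$ is a linear Brownian motion.
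The Sudakov--Fernique inequality \cite[Theorem 2.2.3]{AT} says that the expected suprema are ordered
in the same way. Applying it to $Y$ and $-Y$, we see that $Y^*=\sup_{t\in[0,n]\cap\Q}|Y_t|$ satisfies
\[
\E[Y^*\mid\F_A]\le2\sqrt{\pi/8}\ \E\big[\sup_{t\le n}W_t\big]=\sqrt n .
\]
On the event $\{\sigma_t<\tau_C\}\in\GG$, the support of $\mu_t$ is a compact subset of
$D\setminus C$, so that $Y_t=\int u\,d\mu_t+(\Gamma^C,\mu_t)$. The last term is centered given $\GG$.
On this event, we therefore have
\[
\int_0^tu(x_r)\,dr=\E[Y_t\mid\GG].
\]
Rational values of $t$ suffice in the definition of $Z_n$, and so $Z_n\le\E[Y^*\mid\GG]$.
\end{proof}

\subsection{Boundary values on $B\setminus A$}

The next lemma is a variant of \cite[Lemma 3.11]{SchSh} that requires no regularity of $B$. Let
$T_\eps$ be the first time at which $d(X,B)\le\eps$.

\begin{lemma}\label{onB}
Let $0<2\eta<d(z,\partial D)$.
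\begin{enumerate}[(i)]
\item The variables $(\Gamma_C-\Gamma_B,\rho^z_\eps)\mathbf 1_{\{d(z,A)>2\eta\}}$, $\eps<\eta$, are
bounded in $L^4$.
\item As $\eps\to0$, one has $\E\big[\,|v(X_{T_\eps})|\,;\ z\notin B,\ d(X_{T_\eps},A)>2\eta\,\big]\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a test function $\rho=\rho^x_\delta$, where $x$ and $\delta<\eta$ are $\F_B$-measurable. Let
$p_x(y)$ be the probability that a Brownian motion from $y$ reaches distance $2\eta$ from $x$ before
hitting $B$. Put $c=(2\pi)^{-1}\log(2/\eta)$, so that $G\le c$ for points at distance at least
$\eta$. If $d(x,A)>2\eta$, then for $y,y'$ in the support of $\rho$,
\[
(G_B-G_C)(y,y')=E_y\big[G_B(X_{\tau_A},y');\ \tau_A<\tau_B\big]\le c\,p_x(y).
\]
Let $s>0$ be $\F_B$-measurable with $s^2\ge c\int p_x\rho$. The last identity in \eqref{mom}, for
the set $B$ and $f=\pm\rho/s$, gives
\begin{equation}\label{cosh}
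\E\big[\cosh\big((\Gamma_C-\Gamma_B,\rho)/s\big)\,\mathbf 1_{\{d(x,A)>2\eta\}}\bigm|\F_B\big]
\le e^{1/2}<2 .
\end{equation}
Taking $x=z$ and $s^2=c$ proves (i).

For (ii), freeze $X$, and on $\{z\notin B\}$ take $x=X_{T_\eps}$ and
$\delta=\min(\eta,d(x,B))/2$. By the mean value property, $\int p_x\rho=p_x(x)$, and
$(\Gamma_C-\Gamma_B,\rho)=v(x)$ when $d(x,A)>2\eta$. Since $|t|\le\cosh t$, it follows from
\eqref{cosh} and Jensen's inequality that the expectation in (ii) is at most
$2(c\,\E[p_x(x);z\notin B])^{1/2}$. By the strong Markov property, $\E[p_x(x);z\notin B]$ is at most
the probability that $X$ moves by $2\eta$ between the times $T_\eps$ and $\tau_B$. This tends to $0$,
because $T_\eps\uparrow\tau_B<\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{pmp}}

Let $m=\max(\sup_Oh_A,\sup h_B)$. We work on the event that $z\notin C$ and $m<\infty$. Until time
$\sigma_r\wedge T_\eps$, the Brownian motion stays in a compact subset of $D\setminus C$. By optional
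stopping,
\[
h_C(z)=E_z\big[h_C(X_{\sigma_r\wedge T_\eps})\big]
\le m+E_z\big[u(x_r);\ \sigma_r\le T_\eps\big]+E_z\big[|v(X_{T_\eps})|;\ T_\eps<\sigma_r\big].
\]
The set $\{r:\sigma_r\le T_\eps\}$ is an interval starting at $0$, on which $\sigma_r<\tau_C$.
Averaging over $r\in[0,n]$ thus gives
\[
h_C(z)-m\le\frac1nE_z[Z_n]+E_z\big[|v(X_{T_\eps})|;\ T_\eps<\sigma_n\big].
\]
On the event that the hyperbolic ball of radius $n$ around $z$ is at distance more than $2\eta$ from
$A$, the last term tends to $0$ in $L^1$ as $\eps\to0$, by Lemma \ref{onB}(ii). This event occurs for
all small enough $\eta$. Hence $h_C(z)-m\le E_z[Z_n]/n$ almost surely, and the right-hand side has
expectation at most $n^{-1/2}$ by Lemma \ref{onA}. So $h_C(z)\le m$ almost surely. Letting $z$ range
over the rational points completes the proof. \qed

\subsection{The case where $B$ is a BTLS}

We can now carry out the argument sketched in the introduction. As in \cite[Section 2]{ASW}, it ends
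with a comparison of variances.

\begin{cor}\label{comp}
Let $A$ be a connected local set, and let $B$ be a conditionally independent BTLS with
$-a\le h_B\le b$. Almost surely, $B$ meets no component of $D\setminus A$ in which $h_A\equiv b$ or
$h_A\equiv-a$.
\end{cor}

\begin{proof}
By symmetry, it is enough to treat the value $b$. By Lemma \ref{area}, there is a countable dense set
of points $z$ with $\P(z\in B)=0$. Fix one of them and a small $\eta>0$, and let $H\in\F_A$ be the
event that $d(z,A)>2\eta$ and $h_A\equiv b$ in $O$. For $\eps<\eta$, set
\[
V_\eps=(\Gamma_C-\Gamma_A,\rho^z_\eps)\mathbf 1_H,\qquad
Q_\eps=(G_A-G_C)(\rho^z_\eps,\rho^z_\eps)\mathbf 1_H .
\]
On $H$, we have $V_\eps=(\Gamma_C-\Gamma_B,\rho^z_\eps)+(\Gamma_B,\rho^z_\eps)-b$, and the middle
term is bounded because $B$ is a BTLS. By Lemma \ref{onB}(i), $V_\eps$ is bounded in $L^4$. Moreover
$z\notin C$ almost surely on $H$, so that for all small $\eps$, by the mean value property,
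\[
V_\eps=V_0:=(h_C(z)-b)\mathbf 1_H,\qquad
Q_\eps=Q_0:=E_z\big[G_A(X_{\tau_B},z);\ \tau_B<\tau_A\big]\mathbf 1_H .
\]
Hence $V_\eps\to V_0$ in $L^2$. Now $\E[V_0]=0$ by \eqref{mom}, and $V_0\le0$ by Proposition
\ref{pmp}, so $V_0=0$. By Fatou's lemma and \eqref{mom}, $\E[Q_0]\le\lim\E[V_\eps^2]=0$.

Since $G_A(\cdot,z)>0$ in $O$, this says that on $H$, a Brownian motion from $z$ almost surely does
not hit $B$ before leaving $O$. Thus $B\cap O$ is polar, and therefore empty. It remains to let
$\eta\to0$ and to vary $z$.
\end{proof}

\section{Review of the construction of two-valued sets}\label{Scons}

We now build connected BTLS with two values. The construction for $a+b=2\lambda$ is that of
\cite[Section 6]{ASW}. For $a+b>2\lambda$, a single rule replaces the case distinction made there.

\subsection{Iterating local sets}

Start from $A_0=\partial D$ and $h_0=0$. At step $n+1$, using the information $\F_n$ gathered so far,
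select some components of $D\setminus A_n$. In each of them, conditionally independently, sample a
connected BTLS of the GFF $\Gamma-h_n$ in that component. Add these sets to $A_n$ and their harmonic
functions to $h_n$, to obtain $A_{n+1}$ and $h_{n+1}$. Call a component \emph{final} if it is never
selected.

\begin{lemma}\label{iter}
Suppose that $|h_n|\le K$ for all $n$. Then almost surely, $h_{n+1}-h_n\to0$ almost everywhere. If
the final components almost surely cover almost all of $D$, then $A=\overline{\bigcup_nA_n}$ is a
connected $K$-BTLS, the components of $D\setminus A$ are the final components, and $h_A=\lim h_n$.
\end{lemma}

\begin{proof}
By induction, $A_n$ is closed, connected and of zero area, and $\Gamma-h_n$ is a GFF in
$D\setminus A_n$ given $\F_n$. So $(h_n)$ is a bounded martingale in $L^2(D)$, and
$\sum_n\E\int(h_{n+1}-h_n)^2<\infty$. This gives the first claim.

Each final component is a component of $D\setminus A$, and if they have full area, there are no
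others. Then $h_n\to h_A$ and $G_{A_n}\to G_A$ almost everywhere. Letting $n\to\infty$ in
\[
\E\big[e^{i(\Gamma,f)}\mid\F_n\big]=\exp\big(i(h_n,f)-G_{A_n}(f,f)/2\big)
\]
shows that $\Gamma-h_A$ is a GFF in $D\setminus A$ given $\F_\infty$, and hence given $(A,h_A)$.
\end{proof}

\subsection{The case $a+b=2\lambda$}\label{Sale}

We need the existence of level lines \cite{SchSh,MS1}, in the following form. See
\cite[Theorems 1.1.1 and 1.1.3]{WaWu}, where the heights are shifted by a constant; thinness follows
for instance from \cite{Se}, as the curve has dimension less than $2$.

\smallskip
\emph{Let $a+b=2\lambda$, $\ell\in[-a,b)$ and $r\in(-a,b]$. In a Jordan domain with two marked
boundary points, let $F$ be the bounded harmonic function equal to $\ell$ on the left arc and to $r$
on the right arc. An $\SLE_4(-(\ell+a)/\lambda;(r-b)/\lambda)$ between the marked points is a simple
curve $\gamma$ that enters the domain. It can be coupled with the GFF as a BTLS, in such a way that
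$F+h_\gamma$ has boundary values $-a$ on the left side of $\gamma$, $b$ on its right side, and those
of $F$ elsewhere. The curve avoids the open right arc if $r=b$, and the open left arc if $\ell=-a$.}
\smallskip

Let $a,b>0$, and begin with such a curve in $D$, for $\ell=r=0$. Each component of its complement is
a Jordan domain with boundary value $0$ on one arc, and either $-a$ or $b$ on the other arc. We call
such a component \emph{mixed}, of type $-a$ or $b$.

In a mixed component of type $b$, draw the level line between the two ends of the arcs, with $\ell=0$
and $r=b$. To its right there is one component, bounded by the new curve and the old $b$-arc. The
harmonic function equals $b$ there, and we declare this component final. To its left there are mixed
components of type $-a$, and there is at least one of them. Proceed symmetrically for type $-a$, and
iterate in all mixed components.

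Suppose that $z$ belongs to a mixed component at every step, and let $\omega_n$ be the harmonic
measure from $z$ of the non-zero arc at step $n$. The components and their zero arcs decrease, so
$\omega_n\ge\omega_1>0$. Since $h_n(z)$ is alternately $b\omega_n$ and $-a\omega_n$, its increments
do not tend to $0$. By Lemma \ref{iter}, such points have zero area, and we obtain a connected BTLS
$A$ with values in $\{-a,b\}$. It has the following property.
\begin{description}
\item[$(*)$] The components of $D\setminus A$ are Jordan domains, and each of them shares a
non-trivial boundary arc with a component in which $h_A$ takes the other value.
\end{description}
Indeed, the curve that closes a final component has a mixed component on its other side, and the
final component created in the latter at the next step is such a neighbour.

\subsection{The case $a+b>2\lambda$}\label{Sgen}

For $c\in(-a,b)$, consider the subintervals of $[-a,b]$ of length $2\lambda$, and let $[c^-,c^+]$ be
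the one whose midpoint is closest to $c$. Then $c^-<c<c^+$. In each component where $h_n$ equals some
$c\in(-a,b)$, sample the set of Section \ref{Sale} with values $c^--c$ and $c^+-c$. Each step either
takes $h_n(z)$ to $\{-a,b\}$ or changes it by at least $\lambda$. By Lemma \ref{iter}, almost every
point lies in a final component, and we obtain a connected BTLS with values in $\{-a,b\}$.

\section{Comparisons of BTLS with $A_{-a,b}$}\label{Scomp}

For $a,b>0$ with $a+b\ge2\lambda$, we let $A_{-a,b}$ be the set just constructed.

\subsection{Measurability}\label{Smeas}

Following \cite{SchSh}, take two copies $A$ and $A'$ of $A_{-a,b}$ that are conditionally independent
given $\Gamma$. Corollary \ref{comp} gives $A'\subset A$ and $A\subset A'$, and then
$\Gamma_A=\Gamma_{A\cup A'}=\Gamma_{A'}$. So the conditional law of $(A,\Gamma_A)$ given $\Gamma$ is
a point mass. In other words, $A_{-a,b}$ and its harmonic function are measurable functions of
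$\Gamma$. In particular, $A_{-a,b}$ is conditionally independent of every local set of $\Gamma$.

\subsection{Proof of Proposition \ref{pmax}}

The first assertion is Corollary \ref{comp} with $A=A_{-a,b}$. Conversely, let $B\subset A$ be local.
Then $\Gamma_{A\cup B}=\Gamma_A$, and \eqref{mom} gives $(\Gamma_B,f)=\E[\int h_Af\mid\F_B]$ for all
test functions $f$. The distribution $\Gamma_B$ is therefore a function with values in $[-a,b]$.
Since $B$ has zero area, this function is $h_B$, and $B$ is thin. The last assertion follows from the
identity $\CLE_4^M=A_{-2M\lambda,2M\lambda}$, checked in Section \ref{Scle}. \qed

\subsection{Proof of Proposition \ref{pconn}}

As in \cite{ASW}, we use absolute continuity in a region that separates a part of $B$ from
$\partial D$. Here we simply add to the field a high barrier, which $B$ does not notice and which a
two-valued set is unlikely to cross.

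Choose $K\ge\lambda$ with $|h_B|\le K$, and write $A=A(\Gamma)$ for $A_{-K,K}$, so that $B\subset A$.
If the compact set $B$ is disconnected, there are a finite union $U$ of rational discs in $D$ and a
rational $\delta>0$, with $d(U,\partial D)>2\delta$, such that the event
\[
H=\{B\cap U\ne\emptyset,\ d(B,\partial U)>2\delta\}\in\F_B
\]
occurs. We fix $U$ and $\delta$, and show that $\P(H)=0$.

Let $N$ be the closed $\delta$-neighbourhood of $\partial U$. Let $f$ be a test function equal to $1$
on $N$ and supported within distance $2\delta$ of $\partial U$, and put $g=-\Delta f$. On $H$, the
support of $f$ avoids $B$. By the Cameron--Martin theorem, the conditional laws of $\Gamma$ and
$\Gamma+tf$ given $\F_B$ are then equivalent, for each $t>0$. Hence $B\subset A(\Gamma+tf)$ almost
surely on $H$, and the connected set $A(\Gamma+tf)$ must meet $\partial U$. Using the Cameron--Martin
formula and then conditioning on $\F_A$, we get
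\begin{align*}
\P(H)&\le\E\big[\exp\big(t(\Gamma,g)-t^2G(g,g)/2\big);\ A\cap\partial U\ne\emptyset\big]\\
&=\E\big[\exp\big(t(h_A,g)-t^2(G-G_A)(g,g)/2\big);\ A\cap\partial U\ne\emptyset\big].
\end{align*}
Since $G_Ag$ is the orthogonal projection of $f=Gg$ onto $H^1_0(D\setminus A)$,
\[
(G-G_A)(g,g)=\inf\big\{\|f-\phi\|_\nabla^2:\ \phi\in C_c^\infty(D\setminus A)\big\}.
\]
If $A$ meets $\partial U$, then $A\cap N$ contains a continuum of diameter at least $\delta$, on
which every such $f-\phi$ equals $1$. The infimum is at least the capacity in $D$ of this continuum,
which is bounded below by some $c(\delta)>0$. Therefore
$\P(H)\le\exp(tK\|g\|_{L^1}-c(\delta)t^2/2)$, and we let $t\to\infty$. \qed

\section{Characterization of the BTLS with two values}\label{Stwo}

\subsection{Proof of Proposition \ref{ptvs}}

Existence and measurability were obtained in Sections \ref{Scons} and \ref{Smeas}, and monotonicity
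is a special case of the first assertion of Proposition \ref{pmax}.

\subsubsection*{Uniqueness}
Let $a+b\ge2\lambda$, and let $B$ be a BTLS with values in $\{-a,b\}$. Then $B\subset A_{-a,b}$. By
Proposition \ref{pconn}, $B$ is connected, so Corollary \ref{comp} also applies with the two sets
exchanged, and it gives $A_{-a,b}\subset B$.

\subsubsection*{Non-existence when $a+b<2\lambda$}
Suppose that $B$ is a BTLS with values in $\{-a,b\}$. It is connected, and it is contained in
$A=A_{-a,2\lambda-a}$, so that $h_{A\cup B}=h_A$. As in \cite{ASW}, the contradiction will come from
$(*)$.

Apply Lemma \ref{onA} with the roles of $A$ and $B$ exchanged. If $z\notin A$ and $\tau_A=\tau_B$,
then $Z_n=n|h_A(z)-h_B(z)|$, because both harmonic functions are locally constant. Since
$\E[Z_n]\le\sqrt n$ for all $n$, we get $h_A(z)=h_B(z)$ almost surely on this event. Thus, almost
surely, $h_A=h_B$ in each component of $D\setminus A$ whose harmonic measure charges $B$.

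As $h_B$ has mean zero, with positive probability some component $O$ of $D\setminus B$ has the value
$-a$. By Corollary \ref{comp}, $A$ does not meet $O$, so $O$ is also a component of $D\setminus A$.
Let $O'$ be its neighbour given by $(*)$. Their common arc lies in $\partial O\subset B$ and has
positive harmonic measure in both domains. Hence $h_B=h_A$ in $O\cup O'$, and $h_B$ takes two values
that differ by $2\lambda$. This is impossible. \qed

\subsection{Proof of Proposition \ref{pcle}}\label{Scle}

The set $\CLE_4^M$ is defined from the Miller--Sheffield coupling \cite{MS} (see also \cite{WP}), in
which the $\CLE_4$ carpet is a connected BTLS with values $\pm2\lambda$. One iterates this coupling
in all components where $|h_n|<2M\lambda$. Each step changes the harmonic function by $2\lambda$ in
these components, so Lemma \ref{iter} shows that $\CLE_4^M$ is a BTLS with values $\pm2M\lambda$. By
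Proposition \ref{ptvs}, it equals $A_{-2M\lambda,2M\lambda}$, and so does any other BTLS with these
values. \qed

\end{document}
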